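# Multi-step Bose-Einstein Condensation in Convex Traps: One Cusp and at Most Three Sharp Steps

Claude

*Autonomous unpublished manuscript*

**Abstract:** Multi-step Bose-Einstein condensation (BEC) of an ideal gas is classified for all convex traps, of any dimension and anisotropy, in the grand-canonical and canonical ensembles. Every large-$N$ limit has at most three sharp steps, counted over all temperature scales. Three are attained in a thin box with a weak harmonic potential, whereas harmonic traps and boxes allow at most two. The limiting specific heat has at most one singular point. It is present exactly when the Bose integral of the limiting density of states is finite and nonzero at $z=1$.

## 1. Introduction

In a strongly anisotropic container, bosons may condense first into a band of states and only later into the ground state [1,2]. Deng [3] followed the populations of eight subsets of states in harmonic traps numerically and found three-step crossovers. He proposed that the specific heat has at most one cusp. He placed it where particles pass from states whose Bose function $g_n(z)$ is finite at $z=1$ (the first class) to states whose Bose function diverges there (the second class). Shiokawa [4] argued that one of the three steps in a harmonic trap is only the freezing of a degree of freedom.

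On the rigorous side, van den Berg [5] treated van Hove sequences of convex containers and discovered a second critical density. Van den Berg, Lewis and Pulé [6] built a general theory of condensation on the hypothesis that the scaled one-particle partition function converges. Beau and Zagrebnov [7] computed two critical temperatures for exponentially anisotropic slabs, beams and cigars; see also the review [8]. Pulé and Zagrebnov [9] treated anisotropic boxes in the canonical ensemble. We know of no general bound on the number of steps, and of no example with more than two critical temperatures.

Here we assume only that the trap is convex. It need not be separable, and it may depend on $N$ in any way. We prove that there are at most three sharp steps, determine all the populations, and exhibit a trap with three distinct critical temperatures. We also prove Deng's rule for the cusp in this generality, in the limit of large $N$. The main new tool is a pair of bounds on the one-particle partition function whose constants depend only on the dimension.

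The paper is arranged as follows. Section 2 defines the subsets of states and relates the two ensembles. Section 3 bounds the density of states and constructs the continuum limit. The steps are classified in Sec. 4 and the specific heat is treated in Sec. 5. Section 6 is a summary.

## 2. Subsets of single-particle states

We set $\hbar=m=k_B=1$. A *convex trap* is an operator $H=-\frac12\Delta+V$ on an open convex set $\Omega\subset\mathbb R^d$, with Dirichlet conditions and with $V$ convex. If $\Omega$ is unbounded, we require $V\to\infty$ at infinity. We shift $V$ so that the levels are $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\cdots$, and write

$$B(s)=\sum_{k\ge0}e^{-s\epsilon_k},\qquad D(E)=\#\{k\ge0:\epsilon_k\le E\}.$$

Let $\psi>0$ be the normalized ground state and $K_s(x,y)$ the kernel of $e^{-sH}$, both extended by zero outside $\Omega$. Brascamp and Lieb [10] proved that $\psi$ is log-concave and that $K_s$ is jointly log-concave in $(x,y)$.

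A general trap has no quantum numbers, so we read off the dimensional character of a state from the shape of $\psi$. Let $Q=\{\psi\ge e^{-1}\psi_{\max}\}$, and let $\ell_j$ be the largest radius of a flat $j$-dimensional disc contained in $Q$. Put $e_j=2/\ell_j^2$, so that $e_1\le\dots\le e_d$, and put $e_{d+1}=\infty$. The subsets are

$$W_0=\{0\},\qquad W_1=\{k\ge1:\epsilon_k<e_2\},\qquad W_j=\{k\ge1:e_j\le\epsilon_k<e_{j+1}\}\quad(j\ge2).$$

For a harmonic trap $e_j=\omega_j$, and $W_j$ is the energy range in which $j$ directions can be excited. Section 4 shows that, for separable traps, the results also hold for the eight subsets of Ref. [3].

In the grand-canonical ensemble the occupations $X_k$ are independent geometric variables, with means and variances

$$n_k=\frac1{z^{-1}e^{\epsilon_k/T}-1},\qquad v_k=n_k(1+n_k).$$

The fugacity $z=e^{\mu/T}$ is fixed by $\sum n_k=N$. The canonical average $\langle\cdot\rangle_N$ is obtained by conditioning on $S=\sum X_k=N$. Two lemmas control this conditioning. The second uses a device of Ref. [13].

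**Lemma 1.** *Let $Z$ be a sum of independent geometric variables, with mean $m$ and variance $\sigma^2\ge1$, and let $p(l)=P(Z=l)$. Then $P(Z\ge m)$ and $P(Z\le m)$ are at least $1/40$, and $p\le1/\sigma$. There are absolute constants $c,C>0$ such that, for large $\sigma$ and $|l-m|\le c\sigma$,*
$$p(l)\ge c/\sigma,\qquad |\ln p(l+1)-\ln p(l)|\le C/\sigma .$$

*Proof.* A geometric variable of variance $v$ has fourth cumulant $v(1+6v)$, so $E(Z-m)^4\le10\sigma^4$. Hölder's inequality gives $E(Z-m)_\pm\ge\sigma/(2\sqrt{10})$, and Cauchy-Schwarz gives the bound $1/40$.

The sequence $p$ is log-concave, so $p\le2/\sqrt{1+4\sigma^2}$ by Theorem 1.1 of Ref. [11]. By the Paley-Zygmund and Chebyshev inequalities, each of the events $\pm(Z-m)\in[\sigma/13,20\sigma]$ has probability at least an absolute constant. Each therefore contains a point where $p\ge c/\sigma$. Between these two points $\ln(\sigma p)$ is concave and bounded, which gives the remaining claims. ∎

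**Lemma 2.** *If $Y=\sum b_kX_k$ with all $b_k\ge0$, then $\langle(Y-EY)^2\rangle_N\le40\,\mathrm{Var}\,Y$.*

*Proof.* Efron's theorem [12] states that, for independent log-concave variables, the conditional mean of an increasing function given their sum increases with the sum. Hence
$$\langle(Y-EY)_+^2\rangle_N\le \frac{E(Y-EY)_+^2}{P(S\ge N)}.$$
The same holds for the negative part, with $P(S\le N)$. Now apply Lemma 1. For infinitely many modes, first take finitely many $b_k\neq0$ and lump the other modes into one variable, then pass to the limit. ∎

## 3. Density of states and the continuum limit

In Theorem 1 and Eq. (6), the positive constants $c,C$ depend only on $d$. We write $\asymp$ for equality up to such constants.

**Theorem 1.** *Every convex trap satisfies*

$$B(s)\le4^dB(2s)\qquad(s>0),\tag{1}$$

$$B(u)\ge c\,(s/u)^{j/2}B(s)\qquad(0<u\le s\le\ell_j^2),\tag{2}$$

*and $\epsilon_1\ge c\,e_1$.*

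Energies are measured from the ground state, and the zero-point energy of a thin trap can be arbitrarily larger than $1/s$. These bounds therefore go beyond the semiclassical regime.

*Proof of (1).* We use a midpoint argument in the manner of Rogers and Shephard [14]. Log-concavity gives

$$K_s(x,x')\,K_s(w,y)\le K_s\Big(\frac{x+w}2,\frac{x'+y}2\Big)^2.\tag{3}$$

Put $x'=x$ and integrate over $x$ and $y$. This yields
$$B(s)\int K_s(w,y)\,dy\le4^dB(2s).$$
At a maximum $w$ of $\psi$, the identity $\psi(w)=\int K_s(w,y)\psi(y)\,dy$ shows that the integral is at least 1. This proves (1). Since $B(2s)\le B(s)$, we also obtain

$$\int K_s(w,y)\,dy\le4^d\quad\text{for every }w.\tag{4}$$

*Proof of (2).* Fix $x_0\in Q$ and put
$$U=\{y:\ |y-x_0|\le\sqrt s,\ \ \psi(y)\ge e^{-2}\psi_{\max}\}.$$
We first show that

$$K_s(x_0,y)\ge c\,\sup K_s\qquad(y\in U).\tag{5}$$

The function $p_\tau(x,y)=K_\tau(x,y)/\psi(x)\psi(y)$ is the transition density, relative to $dm=\psi^2dx$, of the diffusion with generator $\mathcal L=\frac12\Delta+\nabla\ln\psi\cdot\nabla$. Since $\ln\psi$ is concave, its semigroup obeys Wang's Harnack inequality [15],
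$$(P_\tau\phi(x))^2\le e^{|x-y|^2/\tau}P_\tau(\phi^2)(y).$$
If there are walls, this follows by approximation with finite convex potentials increasing to $V$, whose kernels and ground states converge pointwise in $\Omega$. Taking for $\phi$ truncations of $p_\tau(x_0,\cdot)/p_\tau(y,\cdot)$, with $\tau=s/2$, gives
$$\int\frac{p_\tau(x_0,\cdot)^2}{p_\tau(y,\cdot)}\,dm\le e^2\qquad(y\in U).$$

Concavity also gives
$$\mathcal L|x-x_0|^2\le d+2\ln\frac{\psi(x)}{\psi(x_0)}\le d+2.$$
So at time $\tau$ the diffusion started at $x_0$ lies, with probability at least $\frac12$, in the ball $A$ of radius $\sqrt{(d+2)s}$ about $x_0$. Hölder's inequality with three equal exponents now gives
$$\frac18\le\Big(\int_Ap_\tau(x_0,\cdot)\,dm\Big)^3\le e^2\,p_s(x_0,y)\,m(A).$$

For $l=1,2,\dots$, the contraction about $x_0$ with ratio $1/(l\sqrt{d+2})$ maps $A\cap\{\psi\ge e^{-l}\psi_{\max}\}$ into $U$. Summing over $l$ gives $m(A)\le C\psi_{\max}^2|U|$. Hence $K_s(x_0,y)\ge c/|U|$ on $U$.

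Next take the square root of (3) with $w=x_0$, and integrate over $y\in U$. By (4),
$$\sqrt{K_s(x,x')}\,\sqrt{c|U|}\le8^d.$$
Thus $\sup K_s\le C/|U|$, and (5) follows.

Now let $x_0$ be the centre of a $j$-dimensional disc of radius $\ell_j\ge\sqrt s$ in $Q$. Let $\Pi$ be the orthogonal projection onto its direction space. Let $g$ be the density of $\Pi(y-x)$ under the measure $K_s(x,y)^2dx\,dy$, whose mass is $B(2s)$. For $v$ in the direction space with $|v|\le\sqrt s$, Eqs. (3) and (5) give
$$K_s\Big(\frac{x+x_0}2,\frac{y+x_0+v}2\Big)^2\ge c\,K_s(x,y)^2 .$$
Integrating over the fibre $\Pi(y-x)=v'$ gives $g((v+v')/2)\ge c\,g(v')$. Integrating this over $v$ gives
$$\sup g\le Cs^{-j/2}B(2s).$$

Consider the trial density matrix
$$\Gamma(x,y)=B(s)^{-1}K_s(x,y)\,e^{-|\Pi(x-y)|^2/2u}.$$
It is the Gibbs state averaged over Gaussian momentum boosts of variance $1/u$ in $j$ directions. Its energy is $-(\ln B)'(s)+j/2u$. By (1) and the convexity of $\ln B$, we have $-(\ln B)'(s)\le(2d\ln4)/s$. Hence $u\,\mathrm{Tr}\,\Gamma H\le C$. Moreover,
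$$\mathrm{Tr}\,\Gamma^2=B(s)^{-2}\int g(v)e^{-|v|^2/u}dv\le \frac{C(u/s)^{j/2}}{B(s)}.$$
The Gibbs variational principle gives
$$\ln B(u)\ge-\mathrm{Tr}\,\Gamma\ln\Gamma-u\,\mathrm{Tr}\,\Gamma H\ge-\ln\mathrm{Tr}\,\Gamma^2-C,$$
which is (2).

*Proof of the gap bound.* Let $x_*$ be a maximum of $\psi$. The set $\{\psi\ge e^{-l}\psi_{\max}\}$ lies in $x_*+l(Q-x_*)$, and $\psi_{\max}^2|Q|\le e^2$. Hence $\int|x-x_*|^2dm\le C\ell_1^2$. The Poincaré constant of a log-concave probability measure is at most an absolute constant times this second moment [16]. Apply this to the first excited state divided by $\psi$. ∎

We now pass from $B$ to $D$. Clearly $D(E)\le eB(1/E)$. Conversely,
$$B(s)\le D(M/s)+e^{-M/2}B(s/2).$$
For $M$ large, (1) lets us absorb the last term into the left side. Using (1) again gives $D(E)\asymp B(1/E)$. Thus, for $0<E\le E'$,

$$c\,(E'/E)^{j/2}\le\frac{D(E')}{D(E)}\le C\,(E'/E)^{2d},\tag{6}$$

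where the left inequality requires $E\ge e_j$. Since $D$ is monotone, this threshold can be lowered by any fixed factor at the cost of the constant. In particular, the case $j=1$ holds for $E\ge\epsilon_1$.

**The continuum limit.** Take any sequence of convex traps in a fixed dimension, with $N\to\infty$. Choose any temperature unit $\Theta=\Theta_N$ and write $T=t\Theta$. Two units define the same *scale* if their ratio stays between positive constants. Limits are taken along a subsequence on which the quantities below converge, and one always exists by diagonal extraction. Constants may now depend on the sequence and on $t$.

Suppose first that $B(1/\Theta)=O(N)$, and put $\nu_N=N^{-1}\sum_k\delta_{\epsilon_k/\Theta}$. By (6),

$$\nu_N[0,E]\le C(1+E)^{2d},\qquad \nu_N[0,\delta]\le N^{-1}+C\delta^{1/2}\quad(\delta\le1).\tag{7}$$

So $\nu_N$ converges, on continuous functions of exponential decay, to a measure $\nu$ with no atom at 0. Its restriction to $W_j$ converges to a measure $\nu_j$. Define

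$$\rho(t)=\int\frac{\nu(d\epsilon)}{e^{\epsilon/t}-1}.$$

We say that $\nu$ is of the *first class* if $\int_0^1\nu(d\epsilon)/\epsilon<\infty$, and of the *second class* otherwise. In the second class $\rho\equiv\infty$. For $\nu\propto\epsilon^{n-1}d\epsilon$ this is the division of the functions $g_n$ made in Ref. [3].

The levels far below $\Theta$ are described by the following numbers in $[0,\infty]$:

$$a_k=\lim_N\frac{N\epsilon_k}\Theta,\qquad
\gamma_2=\lim_{\delta\to0}\lim_N\frac\Theta N\sum_{e_2\le\epsilon_k\le\delta\Theta}\frac1{\epsilon_k},\qquad
\gamma_1=\lim_{K\to\infty}\lim_{\delta\to0}\lim_N\frac\Theta N\sum_{k>K,\ \epsilon_k\le\delta\Theta}\frac1{\epsilon_k}.$$

We also let $e_2/\Theta$ converge in $[0,\infty]$. Define $t_c$, $t_2$ and $t_1$ by

$$\rho(t_c)=1,\qquad \rho(t_2)+\gamma_2t_2=1,\qquad \rho(t_1)+\gamma_1t_1=1.\tag{8}$$

A root is taken to be $0$ if the left side is identically infinite, and $\infty$ if it is identically zero.

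In the remaining case $B(1/\Theta)/N\to\infty$, the gas is classical, since $z\le N/B(1/T)\to0$. We then normalize the measures by $B(1/\Theta)$ in place of $N$, and they again converge by (6). The grand-canonical populations and specific heat tend to Boltzmann averages, which are analytic in $t$. Lemma 2 and Eq. (15) below give the same limits in the canonical ensemble. On such a scale we set $t_c=t_2=t_1=0$.

## 4. Multi-step BEC

Let $f_j(t)$ be the limiting fraction of particles in $W_j$. Let $f_c(t)$ be the total condensate fraction, that is, the limiting fraction with $\epsilon_k\le\delta\Theta$ as $\delta\to0$. A *sharp step* is a value of $t$ at which one of these functions is not real analytic.

For $t>t_c$, let $z(t)<1$ solve $\int\nu(d\epsilon)/(z^{-1}e^{\epsilon/t}-1)=1$. For $t\le t_c$, let $z(t)=1$. The thermal part of $W_j$ is
$$r_j(t)=\int\frac{\nu_j(d\epsilon)}{z(t)^{-1}e^{\epsilon/t}-1}.$$

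**Theorem 2.** *Any sequence of convex traps has at most three sharp steps, over all temperature scales and in either ensemble. They are exactly those of $t_1\le t_2\le t_c$ that lie in $(0,\infty)$, and each does so on at most one scale.*

*Suppose $B(1/\Theta)=O(N)$. For $t>t_c$ we have $f_c=0$ and $f_j=r_j$. For $t\le t_c$ we have $f_c=R:=1-\rho(t)$ and*

$$f_j=r_j\quad(j\ge3),\qquad f_2=r_2+\min(R,\gamma_2t),\qquad f_0+f_1=r_1+(R-\gamma_2t)_+ .\tag{9}$$

*The ground-state fraction vanishes for $t\ge t_1$. For $t<t_1$, put $w=R/t-\gamma_1>0$. Then*

$$f_0=\frac t\alpha,\quad\text{where }\sum_{k\ge0}\frac1{\alpha+a_k}=w\qquad\text{(grand-canonical)},\tag{10}$$

$$f_0=\frac t{F(w)}\int_0^wF(y)\,dy\qquad\text{(canonical)}.\tag{11}$$

*Here $F$ is the distribution function of $\sum_{k\ge1}\mathcal E_k/a_k$, with independent standard exponential variables $\mathcal E_k$.*

*Proof.* Steps (i)–(iv) are in the grand-canonical ensemble.

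(i) *Thermal part.* At fixed $z<1$, the sum $N^{-1}\sum n_k$ converges to $\int\nu(d\epsilon)/(z^{-1}e^{\epsilon/t}-1)$. This integral increases to $\rho(t)$ as $z\uparrow1$. By monotonicity in $z$, the fugacity tends to $z(t)$, and the claims for $t>t_c$ follow.

Now let $t\le t_c$, so that $\nu$ is of the first class. As $N\to\infty$ and then $\delta\to0$, the levels of $W_j$ above $\delta\Theta$ hold the fraction $r_j$. The levels below $\delta\Theta$ hold the remainder $R$, and for them
$$n_k=\big(1+O(\delta)+o(1)\big)\frac T{\epsilon_k+|\mu|}.$$

(ii) *No condensate above $e_3$.* Summation by parts and (6) with $j=3$ give

$$\frac\Theta N\sum_{e_3\le\epsilon_k\le\delta\Theta}\frac1{\epsilon_k}\le\frac\Theta N\Big[\frac{D(\delta\Theta)}{\delta\Theta}+\int_{e_3}^{\delta\Theta}\frac{D(E)}{E^2}dE\Big]\le C\delta^{1/2}\tag{12}$$

whenever the sum is not empty. Hence $f_j=r_j$ for $j\ge3$.

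(iii) *The step at $e_2$.* If $e_2/\Theta$ has a positive limit, then $\gamma_2=0$ and (9) is immediate. Otherwise (6) with $j=2$ gives
$$\frac{\Theta D(e_2)}{Ne_2}\le C\,\frac{\nu_N[0,\delta]}{\delta}.$$
In the first class, $\nu[0,\delta]/\delta\le\int_0^\delta\nu(d\epsilon)/\epsilon\to0$. Therefore

$$\frac{\Theta D(e_2)}{Ne_2}\to0.\tag{13}$$

In particular, finitely many levels do not affect $\gamma_2$, so $\gamma_2\le\gamma_1$.

Let $q$ be a subsequential limit of the fraction below $e_2$. The rest of the condensate satisfies $R-q\le\gamma_2t$. If $q>0$, then $D(e_2)T/|\mu|\ge qN/2$ eventually, and (13) forces $|\mu|/e_2\to0$. All levels above $e_2$ are then saturated, so $R-q=\gamma_2t$. Hence $q=(R-\gamma_2t)_+$, which proves (9).

(iv) *The ground state.* By (6),
$$cM^{1/2}\le D(M\epsilon_1)\le CM^{2d}\qquad(M\ge1).$$
So either all $a_k$ vanish and $\gamma_1=\infty$, or $a_1>0$ and $a_k\to\infty$.

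Let $\alpha\in[t,\infty]$ be a subsequential limit of $N|\mu|/\Theta$. Then $n_k/N\to t/(\alpha+a_k)$ for each fixed $k$.

If $\alpha=\infty$, finitely many levels hold nothing in the limit, so $R\le\gamma_1t$.

If $\alpha<\infty$, the $a_k$ cannot all vanish, since $\sum n_k=N$. Thus $a_k\to\infty$, and $|\mu|/\epsilon_k$ is uniformly small for $k>K$ when $K$ is large. This gives
$$R=t\sum_{k\ge0}\frac1{\alpha+a_k}+\gamma_1t>\gamma_1t .$$

Hence $f_0>0$ exactly when $t<t_1$, and (10) holds there. In that range $\gamma_1<\infty$, which implies $a_1>0$ and $\sum_{k\ge1}1/a_k<\infty$.

(v) *Canonical ensemble.* The population of a set of levels has grand-canonical variance at most $N(1+\max n_k)$, the maximum being over that set. This is $o(N^2)$ for all sets if $t>t_c$. For $t\le t_c$ it is $o(N^2)$ for the levels above $\delta\Theta$, and for $W_j$ with $j\ge2$ by (13). It is also $o(N^2)$ for $W_0$ when $t\ge t_1$. By Lemma 2 these populations have the same limits in both ensembles, and $f_0+f_1$ follows by subtraction.

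For $t<t_1$ we use a standard representation (see, for example, Ref. [17]). Let $S'$ be the number of excited particles in the product ensemble at $z=1$. The canonical partition function of $l$ particles is proportional to $P(S'\le l)$. Hence
$$\langle X_0\rangle_N=\sum_{l<N}\frac{P(S'\le l)}{P(S'\le N)}.$$
Each fixed mode, divided by $N$, converges in law to $t\mathcal E_k/a_k$. The modes $k>K$ together have mean $\rho+\gamma_1t$ and variance zero, after division by $N$ and in the limits $N\to\infty$, $K\to\infty$. Thus
$$S'/N\to\rho+\gamma_1t+t\sum_{k\ge1}\mathcal E_k/a_k$$
in law. Since $F$ is positive and continuous on $(0,\infty)$, Eq. (11) follows.

(vi) *Analyticity.* In the first class, the integrals at $z=1$ are holomorphic for $\mathrm{Re}(1/t)>0$. The implicit function theorem shows that $z(t)$ is analytic for $t>t_c$ and that $\alpha$ is analytic for $t<t_1$.

The Laplace transform of $F$ is $\Lambda(s)/s$, with $\Lambda(s)=\prod_{k\ge1}(1+s/a_k)^{-1}$. For $\mathrm{Re}\,s\ge0$ we have $|\Lambda|\le1$. For $|\arg s|\le3\pi/4$ and $\mathrm{Re}\,s=-u<0$, we have $|1+s/a|^2\ge\max(\frac12,1-2u/a)$, and so
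$$\ln|\Lambda(s)|\le C\sum_{k\ge1}\min(1,u/a_k)=o(u).$$
The inversion contour can therefore be bent onto the rays $\arg s=\pm3\pi/4$. The integrand decays exponentially there, so $F$ is analytic on $(0,\infty)$.

There are thus no steps except at the roots (8). Each positive finite root is a step:

- $f_c$ has a kink at $t_c$;
- $f_2$ has a kink at $t_2$ if $t_2<t_c$;
- $f_0$ vanishes above $t_1$ and is positive below it.

(vii) *Scales.* Suppose one of the roots lies in $(0,\infty)$ for the unit $\Theta$, and let $\Theta'/\Theta\to0$. For the unit $\Theta'$, Eq. (7) gives $\nu=0$. If the equation for that root contains $\gamma_i$, then $\gamma_i$ is finite for $\Theta$. It vanishes for $\Theta'$, because the sums defining it shrink by at least the factor $\Theta'/\Theta$. So the same root is infinite on every lower scale, and it cannot be positive and finite on two scales. ∎

The count refers to the division of states by dimensional character. Cutting a band at an arbitrary intermediate energy can produce further kinks, which involve no change of character.

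**The eight subsets.** Let the trap be separable, with one-dimensional gaps $\Delta_1\le\dots\le\Delta_d$. As in Ref. [3], let $S_A$ consist of the states excited in exactly the directions $A$, and let $S_0$ be the ground state. We claim that the condensate in $W_2$ lies in $S_{12}$, and that in $W_1$ lies in $S_1$. Theorem 2 then holds for the $S_A$, with thermal parts defined by restricting $\nu_N$ to $S_A$.

In one dimension, Theorem 1 and (6) give $\epsilon_1\asymp e_1$. For a product, $Q$ lies between the product of the one-dimensional intervals and its contraction by $1/d$. Hence $\Delta_j\asymp e_j$.

By (12), with $e_3$ lowered by a constant factor, states excited in a direction $i\ge3$ carry no condensate. If $e_2/\Theta$ has a positive limit, all low levels lie in $S_0\cup S_1$, and the claim follows. Otherwise fix a large $M$.

- Levels below $e_2/M$ lie in $S_0\cup S_1$.
- Levels in $[e_2/M,Me_2]$ hold $o(N)$ particles, by (6) and (13).
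- For $E\ge Me_2$, the one-dimensional counting functions satisfy $D_1(E)D_2(E)\le D(2E)\le CD(E)$ and $D_i(E)\ge cM^{1/2}$ for $i=1,2$. Hence $D_1+D_2\le CM^{-1/2}D$. Since $n_k$ decreases with energy, summation by parts shows that the levels of $S_1\cup S_2$ above $Me_2$ hold at most $CM^{-1/2}N$ particles.

Letting $M\to\infty$ proves the claim. The canonical case follows as in step (v).

**Harmonic traps and boxes have at most two sharp steps.** For a harmonic trap, $D(E)\asymp\prod_i(1+E/\omega_i)$. This grows at least quadratically above $e_2=\omega_2$, so the estimate (12) applies from $e_2$ onwards. Hence $\gamma_2=0$ and $t_2=t_c$. The three-step crossovers of Ref. [3] thus never become three transitions, which confirms the argument of Ref. [4].

For a box with sides $L_i$, we have $D(E)\asymp\prod_i(1+L_i\sqrt E)$, so $\epsilon_k\ge ck^2\epsilon_1$ in $W_1$. If $t_1>0$, then $a_1>0$, and the levels $k>K$ of $W_1$ contribute at most $C/(Ka_1)$ to $\gamma_1$. Hence $\gamma_1=\gamma_2$ and $t_1=t_2$.

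**A trap with three sharp steps.** We combine a logarithmic band of the slab type [5,7] with one of the cigar type [2,7]. Fix $\kappa_1,\kappa_2>0$ and let $L\to\infty$. Take a box centred at the origin, with

$$L_3=L,\qquad L_2=e^{\kappa_2L},\qquad L_1=L_2e^{\kappa_1L},\qquad V=\tfrac12\omega^2x_1^2,\qquad\omega=\frac1{L_1L_2}.$$

Let $N=\lfloor L_1L_2L_3\rfloor$ and $\Theta=1$. Before the shift of the energy, $0\le V\le1/(8L_2^2)\to0$. So $\nu$ is that of the homogeneous gas, and $\rho(T)=\zeta(3/2)(T/2\pi)^{3/2}$.

Let $\lambda_l$, $l\ge0$, be the unshifted levels in the first direction, and put $M=\omega L_1^2=e^{\kappa_1L}$. The walls only raise the oscillator levels, so $\lambda_l\ge\omega(l+\frac12)$. For an upper bound, cut off the span of the first $l+1$ oscillator states smoothly between $|x_1|=L_1/4$ and $L_1/2$. This removes a fraction $O((l+1)/M)$ of the norm and costs kinetic energy $O(L_1^{-2})=O(\omega/M)$. The min-max principle then gives
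$$\lambda_l-\lambda_0=\omega l\,\big(1+O(l/M)\big)\qquad(1\le l\le cM).$$
For larger $l$ we use $\lambda_l\ge\pi^2l^2/(2L_1^2)$. Together these give
$$\sum_{l\ge1}\frac1{\lambda_l-\lambda_0}=\frac{\ln M+O(1)}\omega=(\kappa_1+o(1))N,\qquad a_1=\infty .$$

Here $e_2\asymp L_2^{-2}$ and $e_3\asymp L^{-2}$. For $L_2^{-2}\le E\le L^{-2}$, the potential shifts the box levels by $O(L_2^{-2})$, and counting lattice points gives
$$D(E)=\frac{L_1L_2E}{2\pi}\Big(1+O\big((L_2^2E)^{-1/2}\big)\Big).$$
By (12) and (13), only this range contributes to $\gamma_2$, and $S_1$ supplies the rest of $\gamma_1$. Hence
$$\gamma_2=\lim\frac{\ln(L_2^2/L^2)}{2\pi L}=\frac{\kappa_2}\pi,\qquad\gamma_1=\frac{\kappa_2}\pi+\kappa_1 .$$

The three roots of (8) are therefore distinct. With $R=(1-\rho(T))_+$, both ensembles give

$$\begin{aligned}
N_{123}/N&\to1-R, & N_{12}/N&\to\min(R,\gamma_2T),\\
N_1/N&\to\min\big((R-\gamma_2T)_+,\kappa_1T\big),\qquad & N_0/N&\to(R-\gamma_1T)_+ .
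\end{aligned}$$

The sequence $S_{123}\to S_{12}\to S_1\to S_0$ is thus realized by three transitions, and the bound in Theorem 2 is optimal. Any two temperatures $0<T_1<T_2<T_c$ can be obtained for the lower steps by choosing $\kappa_1$ and $\kappa_2$.

## 5. Cusp in specific heat and the two classes

Put $J_m=\sum_k(\epsilon_k/T)^mv_k$. The heat capacities at fixed $N$ are
$$C_v^{\rm gc}=J_2-J_1^2/J_0,\qquad C_v^{\rm can}=\mathrm{Var}_N\Big(\sum_k\epsilon_kX_k/T\Big).$$
By a *cusp* we mean any point at which the limiting specific heat is not analytic.

**Theorem 3.** *For every convex trap, particle number and temperature, both heat capacities are at most $C_dN$, where $C_d$ depends only on $d$.*

*For $t\ne t_c$, the two ensembles give the same limit $c_v(t)$ of $C_v/N$, and it is real analytic there. A cusp exists if and only if $\nu$ is nonzero and of the first class. It then lies at $t_c$, and there is no other cusp on any scale. For $t<t_c$,*

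$$c_v(t)=\int\frac{(\epsilon/2t)^2}{\sinh^2(\epsilon/2t)}\,\nu(d\epsilon).\tag{14}$$

*The cusp is a jump if and only if $\int_0^1\nu(d\epsilon)/\epsilon^2<\infty$.*

In particular, the lower steps leave no trace in $c_v$.

*Proof.* With $x=\epsilon_k/T$, we have
$$x^2v_k\le z\,\frac{(x/2)^2}{\sinh^2(x/2)}\le z\min(1,Ce^{-x/2}).$$
By (1), $J_2\le CzB(1/2T)\le C4^dzB(1/T)\le C4^dN$. This bounds $C_v^{\rm gc}$, and Lemma 2 gives $C_v^{\rm can}\le40J_2$.

*Above $t_c$.* Here the $n_k$ are bounded. Each $J_m/N$ converges to the corresponding integral against $\nu$, which is analytic in $t$.

For the canonical ensemble, put
$$\xi_k=\epsilon_k/T-J_1/J_0,\qquad Y=\sum\xi_k(X_k-n_k).$$
Then $\sum\xi_kv_k=0$, $EY^2=C_v^{\rm gc}$ and $C_v^{\rm can}=\mathrm{Var}_NY$.

Let $\eta=e^{i\theta}-1$ and $A_k=1-n_k\eta$, so that $|A_k|^2=1+v_k|\eta|^2$. The characteristic function of $S$ is $\phi=\prod A_k^{-1}$, and $|\phi|\le e^{-cN\theta^2}$ on $[-\pi,\pi]$. Direct calculation gives $E[Ye^{i\theta S}]=\phi a$ and $E[Y^2e^{i\theta S}]=\phi(a^2+b)$, where
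$$a=\eta\sum\frac{\xi_kv_k}{A_k}=\eta^2\sum\frac{\xi_kv_kn_k}{A_k}=O(N\theta^2),\qquad
b=\sum\frac{\xi_k^2v_ke^{i\theta}}{A_k^2}=C_v^{\rm gc}+O(N|\theta|).$$
Lemma 1 gives $P(S=N)\ge cN^{-1/2}$. Fourier inversion then gives $\langle Y\rangle_N=O(1)$ and

$$C_v^{\rm can}=C_v^{\rm gc}+O(\sqrt N).\tag{15}$$

This argument uses only that $z$ stays away from 1, so it also covers the classical scales.

*Below $t_c$.* Call a level low if $\epsilon_k\le\delta\Theta$, and high otherwise. By (7),
$$J_2^{\rm low}\le D(\delta\Theta)\le1+C\delta^{1/2}N,$$
so $J_2/N$ tends to the right side of (14). The low levels hold at least $RN/2$ particles for large $N$. Cauchy-Schwarz therefore gives $J_0\ge(RN/2)^2/D(\delta\Theta)$. Since $\delta$ is arbitrary, $J_0/N\to\infty$. Also
$$(J_1^{\rm low})^2\le J_0J_2^{\rm low},\qquad J_1^{\rm high}\le C_\delta N.$$
Hence $J_1^2/J_0=o(N)$, which proves (14) in the grand-canonical ensemble.

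In the canonical ensemble, the law of the high modes has density
$$h=\frac{P(S_{\rm low}=l)\big|_{l=N-S_{\rm high}}}{P(S=N)}$$
relative to their product law. We have $\mathrm{Var}\,S_{\rm high}\le C_\delta N=o(\mathrm{Var}\,S_{\rm low})$. Lemma 1, applied to $S_{\rm low}$, shows that $h$ is bounded and tends to 1 in probability.

Let $Y_{\rm high}$ and $Y_{\rm low}$ be the centred energies of the two groups, divided by $T$. The cumulant formula of Lemma 1 gives $EY_{\rm high}^4=O(N^2)$. By Cauchy-Schwarz, $\mathrm{Var}_NY_{\rm high}=J_2^{\rm high}+o(N)$. By Lemma 2, $\mathrm{Var}_NY_{\rm low}\le40J_2^{\rm low}$. Letting $N\to\infty$ and then $\delta\to0$ proves (14) again.

*The singularity.* We have $0<t_c<\infty$ exactly when $\nu$ is nonzero and of the first class. Otherwise $c_v$ is analytic for all $t>0$.

Let $0<t_c<\infty$, and put
$$u(t)=\int\frac{\epsilon\,\nu(d\epsilon)}{z(t)^{-1}e^{\epsilon/t}-1}.$$
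Let $\bar u(t)$ be the same integral at $z=1$, which is analytic for all $t>0$. The function $u$ is continuous, and $u'=c_v$ for $t\neq t_c$. Moreover, $u=\bar u$ for $t\le t_c$ and $u<\bar u$ for $t>t_c$. If $c_v$ extended analytically through $t_c$, the identity theorem would give $c_v=\bar u'$ everywhere, and so $u=\bar u$. This is a contradiction, so $t_c$ is a cusp. By Theorem 2 it occurs on only one scale.

Finally, let $t\downarrow t_c$ in the limit of $(J_2-J_1^2/J_0)/N$. With $v(\epsilon)=1/(4\sinh^2(\epsilon/2t_c))$, this gives
$$c_v(t_c-)-c_v(t_c+)=\frac{\big(\int(\epsilon/t_c)\,v\,d\nu\big)^2}{\int v\,d\nu}.$$
The numerator is finite and positive in the first class. The denominator is finite exactly when $\int_0^1\nu(d\epsilon)/\epsilon^2<\infty$. ∎

Convexity cannot be dropped. In three dimensions, take two disjoint cubes of volumes $N$ and $N^2$, with constant potentials $0$ and $T_H\ln N$. Let $T_H$ exceed the condensation temperature of the first cube, and use the grand-canonical ensemble.

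For $T<T_H$, the second cube contributes $O(N^{2-T_H/T}\ln^2N)=o(N)$ to the particle number and to $J_0,J_1,J_2$. The specific heat is then that of the homogeneous gas, which has its usual cusp and exceeds $3/2$ above it. For $T>T_H$, we have $z=O(N^{T_H/T-1})$. The second cube then holds all but $o(N/\ln^2N)$ of the particles, and $c_v=3/2$. So there is a second singularity at $T_H$.

## 6. Summary

In every convex trap, the growth of the density of states is bounded above and below in terms of the dimension and the widths of the ground state. As a result, an ideal Bose gas undergoes at most three sharp steps: the saturation of the thermal states, of a two-dimensional band, and of a one-dimensional band. All three occur in a thin box with a weak harmonic potential, while at most two occur in harmonic traps or boxes. Only the first step makes the specific heat singular, and it exists exactly when the limiting density of states is nonzero and of the first class. These statements hold in both ensembles.

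Our results on the cusp concern the limit of large $N$. They do not decide whether the specific heat of every finite harmonic system has at most one local maximum, as the numerical results of Ref. [3] suggest.
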